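\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Erfc}{\operatorname{Erfc}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The heat equation with dynamic boundary conditions:\\ travelling singularities and lack of null controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The heat equation with a dynamic boundary condition is null controllable in any time, from any open set, when the boundary carries its own diffusion. Whether this persists without surface diffusion in dimension $N\geq2$ was an open problem, and a positive answer was expected. We show that the answer is negative, for interior and for boundary controls. The minimal control time is positive as soon as the boundary is analytic near one uncontrolled point. In the ball, we compute it for every convex control region: it is infinite unless the region contains the centre. In a Baire generic smooth planar domain, it is infinite whenever the controls stay away from one boundary point. The obstruction is a travelling singularity, which a Fourier/Laplace transform exhibits in the half-space.
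\end{abstract}

\section{Introduction}

This paper is concerned with the control system
\begin{equation}\label{syst}
\left\{
\begin{array}{ll}
\partial_t v=\Delta v+\mathbf 1_\omega h, &\quad t>0,\ X\in\Omega,\\[3pt]
\partial_t v+\partial_\nu v=\mathbf 1_\gamma k, &\quad t>0,\ X\in\Gamma.
\end{array}
\right.
\end{equation}
The set $\Omega$ is a smooth domain of $\R^N$, $N\geq2$, with boundary $\Gamma$ and outer unit normal $\nu$. The controls $h$ and $k$ act on relatively open sets $\omega\subset\Omega$ and $\gamma\subset\Gamma$, either of which may be empty. The question is whether every initial state can be driven to zero.

The second equation is a \emph{dynamic boundary condition}. It describes a boundary that stores heat, such as a thin coating of large capacity \cite{Gol}. If the coating also conducts heat, a surface diffusion $D\Delta_\Gamma v$ is added to its right-hand side. The field-road model of population dynamics \cite{BRR} is a related coupling of a bulk equation with a surface equation.

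For $D>0$, Maniar, Meyries and Schnaubelt \cite{MMS} proved null controllability in any time and from any nonempty open set $\omega$. Drift terms were included in \cite{KM}, and controls on an arbitrary open piece of $\Gamma$ were treated in \cite{CGKM}. These works use Carleman estimates in which a tangential gradient is absorbed by the surface diffusion. That term is absent when $N=1$, and null controllability then holds, see \cite{AJMZ,CM}. The preprint \cite{BW} allows $D=0$, with a control acting on the whole boundary.

The case $D=0$, $N\geq2$, with a localized control, was left open in \cite{MMS}. It is Open Problem 4.1 in the survey of Chorfi and Maniar \cite{CM}, who expect interior null controllability to persist and raise the same question for boundary controls. To our knowledge, no counterexample has appeared in the literature. We answer both questions in the negative, in every dimension $N\geq2$.

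The half-space kernel can be computed by the method of Alfaro, Ducasse and Tr\'eton \cite{ADT} for the field-road model. After a Fourier transform along the boundary and a Laplace transform in time, the coupling reduces to a polynomial in $\sigma=\sqrt{s+|\xi|^2}$, and each root contributes one explicit term. In the decay estimates of \cite{ADT} all roots have nonpositive real part. For \eqref{syst} one root is positive. Its contribution is a point singularity that crosses the boundary at unit speed without being reflected. We construct analogous solutions in curved domains, and show that a control has to wait until their singularities reach it.

The closest earlier phenomenon is the lack of null controllability of the half-heat and Grushin equations, which Koenig \cite{Koe} and Duprez and Koenig \cite{DK} derived from Runge's theorem. Our analytic continuation argument is a dual form of the pole shifting behind that theorem.

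\section{Main results}\label{s:results}

Except in Section \ref{s:half}, $\Omega$ is bounded. Functions may be complex valued. We set $\HH=L^2(\Omega)\times L^2(\Gamma)$, with norm $\|\cdot\|$ and bilinear pairing $\langle\cdot,\cdot\rangle$, and identify $v\in H^1(\Omega)$ with $(v,v|_\Gamma)$. Let $A\geq0$ be the self-adjoint operator on $\HH$ associated with the form $\int_\Omega|\nabla v|^2$ on $H^1(\Omega)$. Then $u(t)=e^{-tA}u_0$ solves
\begin{equation}\label{free}
\partial_tu=\Delta u\ \text{ in }\Omega,\qquad \partial_tu+\partial_\nu u=0\ \text{ on }\Gamma,
\end{equation}
and belongs to every $H^m(\Omega)$ for $t>0$, by elliptic regularity.

For a datum $v_0\in\HH$ and square integrable controls, \eqref{syst} has a unique weak solution in $C([0,T];\HH)\cap L^2(0,T;H^1(\Omega))$. The system is \emph{null controllable in time $T$} if, for every $v_0$, some controls give $v(T)=0$. By duality \cite{TW}, this is equivalent to the existence of $C$ such that
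\begin{equation}\label{obs}
\|u(T)\|^2\leq C\int_0^T\Big(\|u(t)\|_{L^2(\omega)}^2+\|u(t)\|_{L^2(\gamma)}^2\Big)dt,\qquad\forall u_0\in\HH.
\end{equation}
The \emph{minimal time} $T_*\in[0,+\infty]$ is the infimum of such $T$. The statement expected in \cite{CM} is that $T_*=0$ for every nonempty control region. Our first result refutes it in every analytic domain.

\begin{theorem}[Analytic boundaries]\label{th:analytic}
Let $N\geq2$. If $\Gamma$ is real analytic near some point of $\Gamma\setminus(\overline\omega\cup\overline\gamma)$, then $T_*>0$.
\end{theorem}

The controls may act everywhere, in $\Omega$ and on $\Gamma$, outside a small neighbourhood of that point. The failure is not due to rough data: if $T+\eps<T_*$, some smooth state $e^{-\eps A}v_0$ cannot be driven to zero in time $T$.

In the ball we obtain exact values. We use the convention $\ln(1/0)=+\infty$.

\begin{theorem}[Minimal time in the ball]\label{th:ball}
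Let $\Omega$ be the unit ball of $\R^N$, $N\geq2$, and let $0\leq r\leq1$.
\begin{itemize}
\item[$(i)$] If, in some orthonormal coordinates, $\overline\omega\cup\overline\gamma$ does not meet $\{X_1>r,\ X_2=0\}$, then $T_*\geq\ln(1/r)$.
\item[$(ii)$] If $\omega$ contains $B_r=\{|X|<r\}$, then $T_*\leq\ln(1/r)$.
\item[$(iii)$] If $\omega$ is convex and $\gamma=\emptyset$, then
$$
T_*=\ln\frac1{\dist(0,\R^N\setminus\omega)}.
$$
\end{itemize}
\end{theorem}

Thus the ball is not null controllable in any time from a convex region that misses the centre, nor from a hemisphere of its boundary. The disc is not null controllable in any time from a non-dense part of its boundary.

In the plane, the radius of the disc has a counterpart for other curves. We identify $\R^2$ with $\CC$.

\begin{theorem}[A lower bound in the plane]\label{th:plane}
Let $N=2$, and let $z=z(x)$, for $x$ near $0$, parametrize an arc of $\Gamma$ by arclength, with $\Omega$ on its left. Assume that $z$ extends holomorphically to a neighbourhood of the segment $[-iL,iL]$. Assume also that the curve $y\in[0,L]\mapsto z(iy)$ is injective, lies in $\Omega$ for $y>0$, and does not meet $\overline\omega\cup\overline\gamma$. Then $T_*\geq L$.
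\end{theorem}

In the disc, $z(iy)=e^{-y}$ and the bound is sharp by Theorem \ref{th:ball}. In general $L$ is not the length of the curve $z(iy)$. An arbitrarily small smooth deformation of $\Gamma$ can make this curve very short while $L$ is very large. This leads to our last result.

Given a smooth bounded domain $\Omega_0\subset\R^2$, let $\mathcal E$ be the set of smooth embeddings of $\overline{\Omega_0}$ into $\R^2$. It is open in $C^\infty(\overline{\Omega_0};\R^2)$, hence a Baire space.

\begin{theorem}[Generic planar domains]\label{th:generic}
There is a dense $G_\delta$ set of $\Psi\in\mathcal E$ for which $\Omega=\Psi(\Omega_0)$ has the following property: $T_*=+\infty$ for every pair $(\omega,\gamma)$ such that $\Gamma\not\subset\overline\omega\cup\overline\gamma$.
\end{theorem}

In such a domain, no region $\omega\Subset\Omega$ controls the system in any time. Theorem \ref{th:generic} is a statement about Baire category, and we do not claim that $T_*>0$ in every smooth domain. We do not know whether it extends to $N\geq3$.

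\medskip

Section \ref{s:half} treats the half-space, where the travelling singularity is explicit. Section \ref{s:analytic} turns it into a general criterion and proves Theorem \ref{th:analytic}. The ball is studied in Section \ref{s:ball} and planar domains in Section \ref{s:plane}. The Appendix collects a few facts on Bessel series and holomorphic functions.

\section{The half-space}\label{s:half}

Here $\Omega=\{X=(x,y):x\in\R^{N-1},\ y>0\}$, and $\ee=(0,1)$ is the vertical unit vector. Following \cite{ADT}, we apply to \eqref{free} the Fourier transform in $x$ and the Laplace transform in $t$, with dual variables $\xi$ and $s$. For the datum $u_0=(0,g)$, the transform of $u$ is
$$
\frac{e^{-\sigma y}}{s+\sigma}\,\widehat g(\xi)=\frac{e^{-\sigma y}}{\sigma^2+\sigma-|\xi|^2}\,\widehat g(\xi),\qquad \sigma=\sqrt{s+|\xi|^2}.
$$
The denominator has the roots $\alpha=\sqrt{|\xi|^2+1/4}-1/2\geq0$ and $\beta=-1-\alpha$. Partial fractions and the Laplace transforms listed in the appendix of \cite{ADT} give
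\begin{equation}\label{kernel}
\widehat u(t,\xi,y)=\frac{\widehat g(\xi)}{\alpha-\beta}\left[\alpha e^{-\alpha(t+y)}\Erfc\Big(\frac{y-2\alpha t}{2\sqrt t}\Big)-\beta e^{-\beta(t+y)}\Erfc\Big(\frac{y-2\beta t}{2\sqrt t}\Big)\right].
\end{equation}
For other representations of this kernel, see \cite{IKK} and its references.

When $y\leq2\alpha t$, the bracket equals $2\alpha e^{-\alpha(t+y)}+O\big((1+\alpha)e^{-t|\xi|^2}\big)$. The main term depends on $t+y$ only. To identify it, let $\GG$ be the fundamental solution of $\partial_y-\Delta$ in $\R^N$ given by
$$
\widehat\GG(\xi,y)=\frac{e^{-\alpha y}}{\alpha-\beta}\quad(y>0),\qquad \widehat\GG(\xi,y)=\frac{e^{-\beta y}}{\alpha-\beta}\quad(y<0).
$$
The main term of \eqref{kernel} is the convolution of $g$ with $-2\partial_y\GG(\cdot,y+t)$. By ellipticity, $\GG$ is analytic away from $0$, and $|\nabla\GG(X)|\geq c|X|^{1-N}$ near $0$. For each $P\in\R^N$, the function
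\begin{equation}\label{travel}
\GG(X+t\ee-P)
\end{equation}
satisfies both equations in \eqref{free} away from the moving point $P-t\ee$.

To test a controlled solution against \eqref{travel}, we use an identity valid in any domain. Let $v$ solve \eqref{syst} with $v(T)=0$, and let $U$ be smooth on $[0,T]\times\overline\Omega$ with bounded support. Differentiating $\langle v(T-t),U(t)\rangle$ and using Green's formula, we get
\begin{multline}\label{duality}
\langle v_0,U(T)\rangle=\int_0^T\big\langle v(T-t),\,(\partial_tU-\Delta U,\ \partial_tU+\partial_\nu U)(t)\big\rangle\,dt\\
-\int_0^T\big\langle(\mathbf 1_\omega h,\mathbf 1_\gamma k)(T-t),\,U(t)\big\rangle\,dt.
\end{multline}

Let $\ell(\omega)$ be the supremum of the $T>0$ for which one connected component of
$$
\mathcal V(\omega,T)=\R^N\setminus\big(\overline\omega+[0,T]\ee\big)
$$
meets both $\{y<0\}$ and $\{y>T\}$, with $\ell(\omega)=0$ if there is none. The condition says that a vertical needle of length $T$ can be moved from the lower half-space into $\Omega$ without touching $\overline\omega$. We also set $\omega_\eps=\{X:\dist(X,\R^N\setminus\omega)>\eps\}$.

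\begin{theorem}[Minimal time in the half-space]\label{th:half}
If $\gamma=\emptyset$ and $\Omega\setminus\omega$ is bounded, then
$$
\ell(\omega)\leq T_*\leq\inf_{\eps>0}\ell(\omega_\eps).
$$
In particular, if $\omega=\{y>f(x)\}$ with $f\geq0$ continuous and compactly supported, then $T_*=\max f$.
\end{theorem}

\begin{proof}
For the lower bound, let $T$ satisfy the needle condition. There is a path in $\mathcal V(\omega,T)$ that starts in $\{y<0\}$ and stays in $\{y<T\}$ until it ends at a point $P^*=(x^*,T)$. Take $\chi\in C_c^\infty(\R^N)$ equal to $1$ near the closure of $\Omega\setminus\omega$, hence near $(x^*,0)$.

Suppose that $v_0=(0,g)$ can be driven to zero in time $T$. For $P\in\{y<0\}$, apply \eqref{duality} to $U=\chi\,\GG(X+t\ee-P)$. The left-hand side is
$$
\int_{\R^{N-1}}g(x)\chi(x,0)\,\GG\big((x,T)-P\big)\,dx,
$$
which is analytic for $P\in\{y<T\}$. The right-hand side involves only points $X$ in a compact subset of $\overline\omega$, so it is analytic for $P\in\mathcal V(\omega,T)$. The two sides therefore agree near the path, up to its endpoint. In particular, the gradient of the left-hand side stays bounded as $P\to P^*$ along the path.

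If this held for every $g\in L^2$, the Banach--Steinhaus theorem would bound $\chi\nabla\GG((\cdot,T)-P)$ in $L^2(\R^{N-1})$. This is impossible, since $|x|^{1-N}$ is not square integrable near $0$. Hence $T_*\geq T$.

For the upper bound, let $\ell(\omega_\eps)<S<T$ and $t_0=T-S$. Note that $S>\eps$. Let $u=e^{-tA}u_0$ and $I=\|u\|_{L^2((0,T)\times\omega)}$. By interior parabolic regularity, each derivative of $u$ is bounded by $CI$ in $L^2\cap L^\infty(\omega_\eps)$, for $t_0/4\leq t\leq T$.

The denominator $s+\sigma$ corresponds to the operator $\partial_t-\partial_y$. Accordingly, $w=\partial_tu-\partial_yu$ solves the heat equation with Dirichlet condition, and its odd extension solves it in $\R^N$. The heat equation in $\R^N$ is observable in any time from any set that fills a fixed positive proportion of every cube of some fixed size \cite{EV,WWZZ}. The union of $\omega_\eps$ and its mirror image is such a set. Hence $\|w(t_0/2)\|_{L^2}\leq CI$, and
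\begin{equation}\label{w}
\|w(t)\|_{H^m(\Omega)}\leq C_mI,\qquad t_0\leq t\leq T,\quad m\geq0.
\end{equation}
With $W=u(t_0)$, integration along characteristics gives
\begin{equation}\label{transport}
u(t,X)=W\big(X+(t-t_0)\ee\big)+\int_{t_0}^tw\big(s,X+(t-s)\ee\big)\,ds.
\end{equation}
Thus $|W|\leq CI$ on $\overline{\omega_\eps}+[0,S]\ee$.

Consider a component of $\mathcal V(\omega_\eps,S)$ that meets $\{y>S\}$. Since $S>\ell(\omega_\eps)$, it does not meet the connected subset $\{y<\eps\}$ of $\mathcal V(\omega_\eps,S)$. It is therefore contained in the bounded set $\{y>\eps\}\setminus\omega_\eps$. There $\Delta W-\partial_yW=w(t_0)$, and the maximum principle gives $|W|\leq CI$.

We have shown that $|W|\leq CI$ on $\{y\geq S\}$. Outside a bounded set, this half-space lies in $\omega_\eps$, where $W$ is controlled in $H^1$. So $W$ is bounded by $CI$ in $L^2(\{y>S\})$ and in $L^2(\{y=S\})$. Now \eqref{w} and \eqref{transport} give $\|u(T)\|\leq CI$, which is \eqref{obs}.
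\end{proof}

\section{Travelling singularities near an analytic boundary}\label{s:analytic}

In a curved domain the singularity of the solutions we construct is a branch point, and its cut must also be kept away from the controls. The following criterion allows for this. A function on a subset of $\R\times\overline\Omega$ is called analytic if it is locally the restriction of a real analytic function on $\R^{1+N}$.

\begin{lemma}[Obstruction to null controllability]\label{lem:obstruction}
Let $\OO$ be relatively open in $\overline\Omega$, let $K\subset\OO$ be compact and disjoint from $\overline\omega\cup\overline\gamma$, and let $T'>0$. Assume that there is a function $u$ such that
\begin{itemize}
\item[$(a)$] $u$ is analytic on $\big((0,T')\times\OO\big)\cup\big((-T',T')\times(\OO\setminus K)\big)$;
\item[$(b)$] $u$ satisfies \eqref{free} on $(0,T')\times\OO$;
\item[$(c)$] $u(t)$ is unbounded in $L^2_{\rm loc}(\Gamma\cap\OO)$ as $t\to0^+$.
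\end{itemize}
Then $T_*\geq T'$.
\end{lemma}

\begin{proof}
Take a smooth $\chi$, compactly supported in $\OO$, equal to $1$ near $K$ and to $0$ on $\omega\cup\gamma$. By $(a)$ and $(c)$, $\chi u(t)$ is unbounded in $\HH$ as $t\to0^+$.

Let $T<T'$, and let $v$ be a controlled solution with $v(T)=0$. For $0<p<T'-T$, apply \eqref{duality} to $U(t)=\chi u(t+p)$. By $(b)$,
\begin{multline*}
\langle v_0,\chi u(T+p)\rangle=\int_0^T\!\!\int_\Gamma v(T-t)\,u(t+p)\,\partial_\nu\chi\\
-\int_0^T\!\!\int_\Omega v(T-t)\big(2\nabla\chi\cdot\nabla u+u\Delta\chi\big)(t+p).
\end{multline*}
The left-hand side is analytic for $p\in(-T,T'-T)$. The right-hand side involves $u$ only on a compact subset of $\OO\setminus K$, so it is analytic for $p\in(-T',T'-T)$. The identity thus holds on $(-T,T'-T)$. Letting $p\to-T$, we see that $\langle v_0,\chi u(t)\rangle$ is bounded as $t\to0^+$. By the Banach--Steinhaus theorem, this cannot hold for every $v_0\in\HH$.
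\end{proof}

To prove Theorem \ref{th:analytic} we build $u$ by a convergent expansion of Hadamard type, as in Hamada's work on singular Cauchy problems \cite{Ham}. The additional point is to satisfy the boundary condition without a reflected wave.

\begin{proof}[Proof of Theorem \ref{th:analytic}]
Near the given point we use analytic coordinates $(x,y)$, where $y$ is the distance to $\Gamma$ and $x=(x_1,x')$ is a chart of $\Gamma$ that is orthonormal at $0$. The variable $x'$ is absent if $N=2$. In these coordinates $\partial_\nu=-\partial_y$ and
$$
\nabla f\cdot\nabla f=(\partial_yf)^2+\sum g^{jl}(x,y)\,\partial_{x_j}f\,\partial_{x_l}f,\qquad g^{jl}(0)=\delta_{jl}.
$$
Dot products are bilinear, and analytic functions are extended to a complex neighbourhood of $0$.

\medskip
\emph{Step $(i)$: the phase.} The Cauchy--Kovalevskaya theorem on $\Gamma$ gives $\varphi_0$ with
$$
\nabla_\Gamma\varphi_0\cdot\nabla_\Gamma\varphi_0=-1,\qquad\varphi_0(0,x')=|x'|^2,\qquad\partial_{x_1}\varphi_0(0)=i.
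$$
A second application gives $\varphi$ with
$$
\nabla\varphi\cdot\nabla\varphi=0,\qquad\varphi|_{y=0}=\varphi_0,\qquad\partial_y\varphi|_{y=0}=1.
$$
We have $\varphi=y+ix_1+|x'|^2+O\big((|x_1|+|y|)\,|(x,y)|\big)$. On a small half-ball $\OO=\{|(x,y)|<\rho,\ y\geq0\}$, it follows that
\begin{equation}\label{cut}
\varphi\in\R\quad\Longrightarrow\quad|x_1|\leq y\ \text{ and }\ \varphi\geq\tfrac12y+|x'|^2.
\end{equation}

\emph{Step $(ii)$: the amplitudes.} Let $\kappa=N+\frac12$ and, with principal powers,
$$
f_0(\psi)=\psi^{-\kappa},\qquad f_j(\psi)=\frac{\psi^{j-\kappa}}{(1-\kappa)\cdots(j-\kappa)},
$$
so that $f_j'=f_{j-1}$. The series $u=\sum_{j\geq0}a_j(x,y)f_j(t+\varphi)$ formally solves \eqref{free} if, with $a_{-1}=0$,
\begin{equation}\label{tr1}
2\nabla\varphi\cdot\nabla a_j+(\Delta\varphi-1)a_j=-\Delta a_{j-1}
\end{equation}
and $\partial_ya_j=0$ on $\{y=0\}$. Given \eqref{tr1}, the last condition is equivalent to
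\begin{equation}\label{tr2}
2\nabla_\Gamma\varphi_0\cdot\nabla_\Gamma a_j+(\Delta\varphi-1)a_j=-\Delta a_{j-1}\qquad\text{on }\{y=0\}.
\end{equation}
We impose $a_0=1$ and $a_j=0$, $j\geq1$, on $\{x_1=y=0\}$.

Define holomorphic coordinates $(\sigma_1,x',\sigma_N)$ as follows. Start from $(0,x',0)$, follow the flow of $2\nabla_\Gamma\varphi_0$ for the complex time $\sigma_1$, and then that of $2\nabla\varphi$ for the time $\sigma_N$. Then \eqref{tr2} and \eqref{tr1} are linear ordinary differential equations in $\sigma_1$ and $\sigma_N$. In particular $a_0$ is holomorphic and does not vanish near $0$. The quotients $b_j=a_j/a_0$ satisfy $b_0=1$ and
\begin{equation}\label{rec}
b_j=\int_0^{\sigma_1}(\mathcal Pb_{j-1})(s,x',0)\,ds+\int_0^{\sigma_N}(\mathcal Pb_{j-1})(\sigma_1,x',s)\,ds,
\end{equation}
where $\mathcal Pb=-a_0^{-1}\Delta(a_0b)$ is a second order operator with holomorphic coefficients.

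\medskip
\emph{Step $(iii)$: convergence.} Let $S$ be the sum of the $N$ new coordinates, and let $\ll$ denote majorization of Taylor series at $0$. For some $R\leq1$ and $M>0$, the coefficients of $\mathcal P$ are $\ll M(2R-S)^{-1}$. For integers $q\geq1$,
$$
(R-S)^{-q}\ll(R-S)^{-q-1},\qquad(2R-S)^{-1}(R-S)^{-q}\ll R^{-1}(R-S)^{-q}.
$$
Hence $b_{j-1}\ll B(R-S)^{-j}$ implies $\mathcal Pb_{j-1}\ll CBj(j+1)(R-S)^{-j-2}$, with $C$ independent of $j$. By \eqref{rec}, it then implies $b_j\ll2CBj(R-S)^{-j-1}$. Starting from $b_0\ll(R-S)^{-1}$, we obtain $|a_j|\leq C_1^{j+1}j!$ on a fixed complex neighbourhood of $0$.

Since $|(1-\kappa)\cdots(j-\kappa)|\geq c\,j!\,j^{-\kappa}$, the series converges for small $\psi=t+\varphi$. Its sum is
$$
u=\psi^{-\kappa}\,\mathcal B(\psi,x,y),
$$
with $\mathcal B$ holomorphic near $0$ and $\mathcal B(0)=1$. It is an exact solution of \eqref{free} wherever $\psi\notin(-\infty,0]$.

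\medskip
\emph{Step $(iv)$: conclusion.} Choose $\rho$ so small that $\OO$ misses $\overline\omega\cup\overline\gamma$ and that the series converges on $\OO$ for $|t|<\rho$. For $T'<\rho$ small enough,
$$
K=\{|x_1|\leq y\leq2T',\ |x'|^2\leq T'\}
$$
is a compact subset of $\OO$. By \eqref{cut}, if $|t|<T'$ and $\psi\in(-\infty,0]$, then $t\leq0$ and $(x,y)\in K$. This gives $(a)$ and $(b)$ in Lemma \ref{lem:obstruction}. Finally, $|\psi|\leq Ct$ on $\{y=0,\ |x|\leq t\}$. The integral of $|u(t)|^2$ over this set is at least $ct^{N-1-2\kappa}$, which gives $(c)$.
\end{proof}

\section{The minimal time in the ball}\label{s:ball}

Spherical harmonics now replace the Fourier transform. We use the entire functions
$$
F_b(z)=\sum_{j\geq0}\frac{z^j}{j!\,b(b+1)\cdots(b+j-1)}.
$$
Let $H_n$ be a homogeneous harmonic polynomial of degree $n$, and set $b=n+N/2$. The regular solutions of $-\Delta\phi=\lambda\phi$ of the form $H_n$ times a radial function are the multiples of $H_n(X)F_b(-\lambda|X|^2/4)$. Since $F_b'=F_{b+1}/b$, the boundary condition $\partial_\nu\phi=\lambda\phi$ reads
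\begin{equation}\label{disp}
(\lambda-n)\,F_b(-\lambda/4)+\frac\lambda{2b}\,F_{b+1}(-\lambda/4)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:ball}, $(i)$]
We first find the analogue of the root $\alpha$, for complex $n$. Let $\Re n\geq0$, $|n|\to\infty$ and $|\lambda-n|\leq1$. Since $|b+j|\geq|b|$ for $j\geq0$, dominated convergence shows that
\begin{equation}\label{limitF}
F_b(-\lambda\rho/4)\to e^{-\rho/4},\qquad F_{b+1}(-\lambda\rho/4)\to e^{-\rho/4},
\end{equation}
uniformly in $\lambda$ and locally uniformly in $\rho\in\CC$. The left-hand side of \eqref{disp} is thus $e^{-1/4}(\lambda-n+\frac12)+o(1)$. By Rouch\'e's theorem, there is an integer $n_0\geq2$ such that, for $\Re n>n_0-1$, equation \eqref{disp} has exactly one root $\lambda(n)$ with $|\lambda(n)-n|<1$. This root is simple, hence holomorphic in $n$.

For $t>0$, define
$$
u(t,X)=\sum_{n\geq n_0}n^Ne^{-\lambda(n)t}(X_1+iX_2)^nF_b\big(-\lambda(n)|X|^2/4\big).
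$$
This function solves \eqref{free}. It has the form $\sum c(n,t,X)\,w^n$, with $w=e^{-t}(X_1+iX_2)$ and
$$
c(n,t,X)=n^Ne^{(n-\lambda(n))t}F_b\big(-\lambda(n)\,X\cdot X/4\big).
$$
The function $c$ is holomorphic, and it is $O(|n|^N)$ for $\Re n\geq n_0-\frac12$, locally uniformly in $(t,X)\in\CC^{1+N}$. By Lindel\"of's formula \eqref{lindelof}, $u$ extends analytically to the set where $w\notin[1,+\infty)$.

Let $0<T'<\ln(1/r)$. Conditions $(a)$ and $(b)$ of Lemma \ref{lem:obstruction} hold with $\OO=\overline\Omega$ and
$$
K=\overline\Omega\cap\{X_1\geq e^{-T'},\ X_2=0\},
$$
and $K$ misses $\overline\omega\cup\overline\gamma$. The functions $(X_1+iX_2)^n$ are orthogonal in $L^2(\Gamma)$, with squared norms at least $c\,n^{1-N}$. Together with \eqref{limitF}, this shows that $\|u(t)\|_{L^2(\Gamma)}\to\infty$ as $t\to0^+$. Hence $T_*\geq T'$.
\end{proof}

For the upper bound we compare, mode by mode, the cost of observation with the dissipation, as is done for the Grushin equation in \cite{BCG}. The cost is obtained by iterating an interpolation inequality, in the spirit of \cite{AEWZ}.

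\begin{proof}[Proof of Theorem \ref{th:ball}, $(ii)$ and $(iii)$]
Let $r>0$, and let $\eps>0$ and $T>\eps+\ln(1/r)$. The decomposition along an orthonormal basis of spherical harmonics commutes with $A$, and is orthogonal in both $\HH$ and $L^2(B_r)$. It is therefore enough to prove \eqref{obs}, with a constant independent of $n$, for finite sums of eigenmodes attached to a single $H_n$, where $\|H_n\|_{L^2(\Gamma)}=1$. Such a sum is
$$
u=H_n(X)\,q(t,|X|^2),\qquad q(t,s)=F_b(s\,\partial_t/4)\,\theta(t),
$$
with $\theta$ a finite sum of exponentials. We allow $t$ to be complex. For $0<\rho\leq1$, set
$$
M_\rho(t)=\Big(\int_0^1|q(t,\rho^2s)|^2\,bs^{b-1}ds\Big)^{1/2}=\sqrt{2b}\,\rho^{-b}\|u(t)\|_{L^2(B_\rho)}.
$$
Identity \eqref{sonine} recovers $\theta$ from $q$:
$$
\theta(t)=\int_0^1F_1\big(-(1-s)\rho^2\partial_t/4\big)\,q(t,\rho^2s)\,bs^{b-1}ds.
$$
As $b\geq1$, the Taylor coefficients of $F_b$ and $F_1$ are at most $1/j!^2$. Cauchy's inequalities thus give, for $\tau>0$,
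\begin{equation}\label{both}
\sup_{0\leq s\leq1}|q(t,s)|\leq e^{\frac1{4\tau}}\sup_{|t'-t|\leq\tau}|\theta(t')|,\qquad|\theta(t)|\leq e^{\frac1{4\tau}}\sup_{|t'-t|\leq\tau}M_\rho(t').
\end{equation}

Let $0\leq t_-<t_+\leq\eps$ and $\tau=(t_+-t_-)/6$. We have $\|u(t)\|\leq\|u(t_-)\|$ for $\Re t\geq t_-$. Using \eqref{both} first with $\rho=r$ and then with $\rho=1$, we get
$$
\|u(t_+)\|\leq2e^{\frac1{2\tau}}\sup_{|t-t_+|\leq2\tau}M_r(t),\qquad\sup_{|t-t_+|\leq4\tau}M_r(t)\leq\sqrt{2b}\,e^{\frac1{2\tau}}\|u(t_-)\|.
$$
Set $I=\|u\|_{L^2((0,\eps)\times B_r)}$. The two constants inequality \eqref{two}, applied to $z\mapsto u(t_++\tau z)|_{B_r}$, yields
$$
\|u(t_+)\|\leq Ce^{C/\tau}\sqrt b\,(r^{-b}I)^\vartheta\,\|u(t_-)\|^{1-\vartheta},
$$
where $C$ and $\vartheta\in(0,1)$ are absolute constants.

Fix $\varrho\in(1-\vartheta,1)$, and apply this inequality with $t_+=\eps\varrho^j$ and $t_-=\eps\varrho^{j+1}$, for $j=0,1,\dots$ in turn. The series $\sum(1-\vartheta)^j\varrho^{-j}$ converges, and $\|u(t)\|$ is bounded for $t\geq0$. In the limit we obtain
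$$
\|u(\eps)\|\leq C_\eps\,b^{\frac1{2\vartheta}}\,r^{-b}\,I.
$$

It remains to use the dissipation. Let $\phi$ be $H_n$ times a radial function. The Dirichlet principle gives $\int_\Omega|\nabla\phi|^2\geq n\int_\Gamma|\phi|^2$, and the angular part of the gradient gives $\int_\Omega|\nabla\phi|^2\geq n^2\int_\Omega|\phi|^2$. So $A\geq n^2/(n+1)\geq n-1$ on this mode, and
$$
\|u(T)\|\leq C_\eps\,b^{\frac1{2\vartheta}}\,r^{-b}\,e^{-(n-1)(T-\eps)}\,I.
$$
The factor in front of $I$ is bounded in $n$, because $T-\eps>\ln(1/r)$. This proves $(ii)$.

For $(iii)$, let $r=\dist(0,\R^N\setminus\omega)$. By convexity, $B_r\subset\omega\subset\{X_1<r\}$ in suitable orthonormal coordinates, so both $(i)$ and $(ii)$ apply.
\end{proof}

\section{Planar domains}\label{s:plane}

The series of Section \ref{s:analytic} is only known to converge for short times. In the plane we replace it by a Laplace integral of exact modes. These are built with the complex characteristic variables of Vekua \cite{Vek} and Lewy \cite{Lew}. Complexified arclength was used in a related way for Steklov eigenfunctions in \cite{PST}.

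\begin{proof}[Proof of Theorem \ref{th:plane}]
Let $Q$ be an open rectangle, symmetric about both axes and containing $[-iL,iL]$, such that $z$ is holomorphic near $\overline Q$. The function
$$
m(\zeta,\eta)=z'(\zeta)\,\overline{z'(\overline\eta)}
$$
is bounded and holomorphic on $Q\times Q$, and $m(\zeta,\overline\zeta)=|z'(\zeta)|^2$. We have $m(\zeta,\zeta)=1$ for real $\zeta$ near $0$, hence for all $\zeta\in Q$. In particular $z'$ does not vanish.

For small $\rho$, the assumptions imply that $z$ maps
$$
\OO'=\{\zeta=x+iy:\ |x|<\rho,\ 0\leq y<L\}
$$
bijectively onto a relatively open set $\OO\subset\overline\Omega$, and that only real points are sent to $\Gamma$. In the variable $\zeta$, equations \eqref{free} become
\begin{equation}\label{conformal}
m(\zeta,\overline\zeta)\,\partial_tu=\Delta u,\qquad\partial_tu=\partial_yu\ \text{ on }\{y=0\}.
\end{equation}
A function $e^{-\lambda(t-i\zeta)}a(\zeta,\overline\zeta)$, with $a$ holomorphic, solves \eqref{conformal} provided that
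\begin{equation}\label{goursat}
4(\partial_\zeta+i\lambda)\partial_\eta a=-\lambda ma,\qquad\partial_\zeta a=\partial_\eta a\ \text{ on }\{\eta=\zeta\}.
\end{equation}
We need the following lemma, which we prove at the end of the section.

\begin{lemma}[Exact modes]\label{lem:modes}
There is a solution $a=a(\lambda,\zeta,\eta)$ of \eqref{goursat}, holomorphic on $\CC\times Q\times Q$, with the following properties.
\begin{itemize}
\item[$(i)$] For each $\eps>0$, $a$ is bounded on the set where $\zeta\neq iL$ and
\begin{equation}\label{sector}
\Re\big(\lambda(L+i\zeta)\big)\geq\eps\,|\lambda|\,|L+i\zeta|.
\end{equation}
\item[$(ii)$] As $\lambda\to+\infty$, $a(\lambda,\zeta,\zeta)\to e^{(L+i\zeta)/2}$ locally uniformly in $Q\cap\{\Im\zeta<L\}$.
\end{itemize}
\end{lemma}

For $t>0$ and $\zeta\in\OO'$, both $t-i\zeta$ and $L+i\zeta$ have positive real part. By $(i)$, the integral
\begin{equation}\label{laplace}
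u(t,\zeta)=\int_0^\infty e^{-\lambda(t-i\zeta)}\,a(\lambda,\zeta,\overline\zeta)\,d\lambda
\end{equation}
defines an analytic solution of \eqref{conformal}.

To continue it to negative times, we integrate along a ray $e^{i\theta}\R_+$ such that
$$
\Re\big(e^{i\theta}(t-i\zeta)\big)>0\qquad\text{and}\qquad\Re\big(e^{i\theta}(L+i\zeta)\big)>0.
$$
The admissible directions form an open arc. By $(i)$ and Cauchy's theorem, the integral does not depend on the direction chosen in this arc. A fixed direction remains admissible for nearby complex values of the variables, so the integral is analytic wherever the arc is nonempty.

The arc is empty only if $t-i\zeta=-s(L+i\zeta)$ for some $s\geq0$, that is,
$$
t+y+s(L-y)=0\qquad\text{and}\qquad(s-1)x=0.
$$
The value $s=1$ forces $t=-L$. For $t>-L$, the arc can thus be empty only when $x=0$ and $y\leq-t$. For every $T'<L$, conditions $(a)$ and $(b)$ of Lemma \ref{lem:obstruction} therefore hold with $K=z(i[0,T'])$.

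Finally, let $x\in[-1,1]$. By $(i)$, $(ii)$ and dominated convergence,
$$
t\,u(t,tx)=\int_0^\infty e^{-\mu(1-ix)}\,a(\mu/t,tx,tx)\,d\mu\longrightarrow\frac{e^{L/2}}{1-ix}\qquad\text{as }t\to0^+.
$$
By Fatou's lemma, $\int_{-t}^t|u(t,x)|^2dx\geq c/t$ for small $t$. This is $(c)$, and so $T_*\geq L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
Let $(D_j)$ enumerate the intersections of $\overline{\Omega_0}$ with the open discs of rational radius centred on a countable dense subset of $\partial\Omega_0$. For an integer $l\geq1$, let $\mathcal F_{j,l}$ be the set of $\Psi\in\mathcal E$ for which \eqref{obs} holds in $\Psi(\Omega_0)$ with
$$
T=C=l,\qquad\omega=\Psi(\Omega_0\setminus\overline{D_j}),\qquad\gamma=\Psi(\partial\Omega_0\setminus\overline{D_j}).
$$
Inequality \eqref{obs} is preserved when $T$, $C$, $\omega$ or $\gamma$ increases. Every $\Psi$ for which the conclusion of the theorem fails thus belongs to some $\mathcal F_{j,l}$. By Baire's theorem, it is enough to show that these sets are closed and have empty interior.

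\medskip
\emph{Step $(i)$: $\mathcal F_{j,l}$ is closed.} Pull \eqref{free} back to $\Omega_0$. If $\Psi_n\to\Psi$, the coefficients of the Dirichlet forms and the densities of the bulk and surface measures converge uniformly. For a datum in $H^1(\Omega_0)$, the limiting solution satisfies $u\in L^2(0,l;H^1)$ and $\partial_tu\in L^2(0,l;\HH)$. The energy estimate for $u_n-u$ then gives convergence in $C([0,l];\HH)$. So \eqref{obs} passes to the limit for such data, and for all data by density.

\medskip
\emph{Step $(ii)$: $\mathcal F_{j,l}$ has empty interior.} Fix $\Psi\in\mathcal E$, an integer $q\geq1$ and $L>l$. Let $p$ be the centre of $D_j$. After a rigid motion, $\Psi(p)=0$ and the boundary is parametrized near $0$, with the domain on its left, by
$$
z_0(x)=\int_0^xe^{i\theta_0(s)}ds,\qquad|x|\leq\rho,
$$
where $\theta_0$ is smooth, real, and vanishes at $0$. There is $\eps>0$ such that the sector
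$$
\Sigma=\{Z\in\CC:\ 0<|Z|\leq\eps,\ |\arg Z-\pi/2|\leq\pi/4\}
$$
lies in $\widetilde\Psi(D_j\cap\Omega_0)$ for every $\widetilde\Psi$ that is $C^1$-close to $\Psi$ and satisfies $\widetilde\Psi(p)=0$.

Any real polynomial can be written $\theta(\zeta)=P(\zeta^2)+\zeta R(\zeta^2)$, with real polynomials $P$ and $R$. Then
$$
\theta(iy)=P(-y^2)+iyR(-y^2).
$$
The values of $\theta$ on the two axes involve $P$ and $R$ on opposite half-lines, so they can be prescribed almost independently.

First approximate $\theta_0$ in $C^q([-\rho,\rho])$ by a polynomial $P_0(x^2)+xR_0(x^2)$ with $P_0(0)=0$. Next, modify $P_0$ and $R_0$ on the negative half-line only, to get smooth real functions $P$ and $R$ with
\begin{equation}\label{PR}
|P|<\frac\pi4\ \text{ on }[-L^2,0],\qquad\int_0^Le^{-yR(-y^2)}dy<\eps.
\end{equation}
For this, multiply $P_0$ by a cutoff, and add to $R_0$ a large multiple of a smooth function that is positive on $(-\infty,0)$ and zero elsewhere. Last, use the Weierstrass theorem in $C^q([-L^2,\rho^2])$ to replace $P$ and $R$ by polynomials that still satisfy \eqref{PR}. The resulting real polynomial $\theta$ is as close to $\theta_0$ in $C^q([-\rho,\rho])$ as we wish.

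The function $z(\zeta)=\int_0^\zeta e^{i\theta}$ is entire and has unit speed on the real axis. Replace the boundary arc $z_0$ by $z_0+\chi(z-z_0)$, where $\chi\in C_c^\infty(-\rho,\rho)$ is fixed and equals $1$ near $0$. Extending this displacement to a collar gives $\widetilde\Psi\in\mathcal E$, arbitrarily close to $\Psi$ in $C^q$, with $\widetilde\Psi(p)=0$. Moreover,
$$
\frac d{dy}z(iy)=i\,e^{iP(-y^2)}\,e^{-yR(-y^2)}.
$$
By \eqref{PR}, the imaginary part of $z(iy)$ is strictly increasing on $[0,L]$, and $z(iy)\in\Sigma$ for $0<y\leq L$. Theorem \ref{th:plane} gives $T_*\geq L>l$ for the control regions in the definition of $\mathcal F_{j,l}$. Hence $\widetilde\Psi\notin\mathcal F_{j,l}$. As $q$ is arbitrary, $\Psi$ is not an interior point of $\mathcal F_{j,l}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:modes}]
With integrals taken along segments of the convex set $Q$, define
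\begin{align*}
(\mathcal Ic)(\zeta,\eta)&=2\int_{iL}^\zeta c(\sigma,\sigma)\,d\sigma+\int_\zeta^\eta c(\zeta,\sigma)\,d\sigma,\\
(\mathcal R_\lambda a)(\zeta,\eta)&=-\frac\lambda4\int_{iL}^\zeta e^{i\lambda(\sigma-\zeta)}(ma)(\sigma,\eta)\,d\sigma.
\end{align*}
Suppose that holomorphic functions $a$ and $c$ satisfy
\begin{equation}\label{volterra}
a=1+\mathcal Ic,\qquad c=\mathcal R_\lambda a.
\end{equation}
Then $\partial_\eta a=c$ everywhere, $\partial_\zeta a=2c-c=c$ on the diagonal, and $4(\partial_\zeta+i\lambda)c=-\lambda ma$. So $a$ solves \eqref{goursat}.

For fixed $\zeta_1\in Q$, both operators act on bounded continuous functions on $[iL,\zeta_1]\times Q$. We equip these with the norm
$$
\sup\,|a(\zeta,\eta)|\,e^{-M(|\zeta-iL|+|\eta-\zeta|)}.
$$
Direct integration gives $\|\mathcal I\|\leq3/M$. For $\sigma\in[iL,\zeta]$ we have $|\sigma-iL|+|\eta-\sigma|\leq|\zeta-iL|+|\eta-\zeta|$. Hence, for every $M>0$,
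$$
\|\mathcal R_\lambda\|\leq\tfrac14\|m\|_\infty J,\qquad J=|\lambda|\sup_{\zeta\in[iL,\zeta_1]}\int_{[iL,\zeta]}\big|e^{i\lambda(\sigma-\zeta)}\big|\,|d\sigma|.
$$
Taking $M=1+2\|m\|_\infty J$ makes $\|\mathcal I\mathcal R_\lambda\|\leq\frac12$. The series $a=\sum_{j\geq0}(\mathcal I\mathcal R_\lambda)^j1$, whose terms depend neither on $M$ nor on $\zeta_1$, thus converges. Together with $c=\mathcal R_\lambda a$, it solves \eqref{volterra}. An upper bound on $J$ gives bounds on $a$ and $c$ and a uniform rate of convergence.

If $\lambda$ stays in a compact set, $J$ is bounded uniformly in $\zeta_1$. The terms of the series are holomorphic, so $a$ and $c$ are holomorphic on $\CC\times Q\times Q$.

Next, $i(\sigma-\zeta)$ is a nonpositive multiple of $L+i\zeta_1$. If $(\lambda,\zeta_1)$ satisfies \eqref{sector}, then $|e^{i\lambda(\sigma-\zeta)}|\leq e^{-\eps|\lambda||\sigma-\zeta|}$, and so $J\leq1/\eps$. This proves $(i)$, for $c$ as well as for $a$.

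Finally, let $\lambda\to+\infty$. By $(i)$, the functions $a$ and $c$ are locally bounded on $(Q\cap\{\Im\zeta<L\})\times Q$, and so is $\partial_\zeta c$ by Cauchy's inequalities. Therefore
$$
c=\frac i4ma+\frac i\lambda\partial_\zeta c=\frac i4ma+o(1)
$$
locally uniformly there. By Montel's theorem, any sequence of values of $\lambda$ has a subsequence along which $a(\lambda,\zeta,\zeta)$ converges locally uniformly to some $f(\zeta)$. On each segment $(iL,\zeta]$ with $\Im\zeta<L$, the bounds in $(i)$ are uniform. Since $m=1$ on the diagonal, dominated convergence in \eqref{volterra} gives
$$
f(\zeta)=1+\frac i2\int_{iL}^\zeta f(\sigma)\,d\sigma.
$$
The only bounded solution on the segment is $f(\zeta)=e^{(L+i\zeta)/2}$, which proves $(ii)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{The functions $F_b$}

For $b>0$ and $z\in\CC$, we have the following case of Sonine's integral:
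\begin{equation}\label{sonine}
\int_0^1F_1\big(-(1-s)z\big)\,F_b(sz)\,bs^{b-1}ds=1.
\end{equation}
To check it, expand both series and evaluate the Beta integrals. The terms of total degree $d$ add up to
$$
\frac1{(b+1)\cdots(b+d)}\sum_{j+l=d}\frac{z^j(-z)^l}{j!\,l!},
$$
which equals $1$ for $d=0$ and vanishes otherwise.

\subsection{Two facts on holomorphic functions}

Let $c$ be holomorphic near $\{\Re n\geq n_0-\frac12\}$ and of polynomial growth there. For $|w|<1$, $w\notin[0,1)$, the residue theorem gives Lindel\"of's formula \cite{Lin}
\begin{equation}\label{lindelof}
\sum_{n\geq n_0}c(n)\,w^n=\frac i2\int_{n_0-\frac12-i\infty}^{n_0-\frac12+i\infty}\frac{c(n)\,(-w)^n}{\sin\pi n}\,dn.
\end{equation}
The integral converges locally uniformly for $w\notin[0,+\infty)$. The sum therefore extends holomorphically to $\CC\setminus[1,+\infty)$. The extension is jointly holomorphic in any parameters on which $c$ depends holomorphically with locally uniform bounds. A continuation result of this type is also used in \cite{Koe}.

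There are absolute constants $C>0$ and $\vartheta\in(0,1)$ such that every Hilbert space valued function $f$, holomorphic near $\{|z|\leq4\}$, satisfies
\begin{equation}\label{two}
\sup_{|z|\leq2}\|f\|\leq C\,\|f\|_{L^2(-1,0)}^\vartheta\,\Big(\sup_{|z|\leq4}\|f\|\Big)^{1-\vartheta}.
\end{equation}
Indeed, normalize the last supremum to $1$. Then $\|f'\|\leq1$ on $[-1,0]$, so $\sup_{[-1,0]}\|f\|\leq C\|f\|_{L^2(-1,0)}^{2/3}$. It remains to apply the two constants theorem to the subharmonic function $\ln\|f\|$ in the disc slit along $[-1,0]$.

\begin{thebibliography}{99}

\bibitem{AJMZ} E. M. Ait Ben Hassi, M. Jakhoukh, L. Maniar and W. Zouhair, \emph{Internal null controllability for the one-dimensional heat equation with dynamic boundary conditions}, arXiv:2404.01539.

\bibitem{ADT} M. Alfaro, R. Ducasse and S. Tr\'eton, \emph{The field-road diffusion model: fundamental solution and asymptotic behavior}, arXiv:2207.01859.

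\bibitem{AEWZ} J. Apraiz, L. Escauriaza, G. Wang and C. Zhang, \emph{Observability inequalities and measurable sets}, J. Eur. Math. Soc. 16 (2014).

\bibitem{BCG} K. Beauchard, P. Cannarsa and R. Guglielmi, \emph{Null controllability of Grushin-type operators in dimension two}, J. Eur. Math. Soc. 16 (2014).

\bibitem{BRR} H. Berestycki, J.-M. Roquejoffre and L. Rossi, \emph{The influence of a line with fast diffusion on Fisher-KPP propagation}, J. Math. Biol. 66 (2013).

\bibitem{BW} U. Biccari and M. Warma, \emph{Boundary null controllability for a heat equation with general dynamical boundary condition}, arXiv:1610.08746.

\bibitem{CGKM} S. E. Chorfi, G. El Guermai, A. Khoutaibi and L. Maniar, \emph{Boundary null controllability for the heat equation with dynamic boundary conditions}, arXiv:2206.10701.

\bibitem{CM} S. E. Chorfi and L. Maniar, \emph{Controllability and inverse problems for parabolic systems with dynamic boundary conditions}, arXiv:2409.10302.

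\bibitem{DK} M. Duprez and A. Koenig, \emph{Control of the Grushin equation: non-rectangular control region and minimal time}, ESAIM Control Optim. Calc. Var. 26 (2020).

\bibitem{EV} M. Egidi and I. Veseli\'c, \emph{Sharp geometric condition for null-controllability of the heat equation on $\R^d$ and consistent estimates on the control cost}, Arch. Math. 111 (2018).

\bibitem{Gol} G. R. Goldstein, \emph{Derivation and physical interpretation of general boundary conditions}, Adv. Differential Equations 11 (2006).

\bibitem{Ham} Y. Hamada, \emph{The singularities of the solutions of the Cauchy problem}, Publ. Res. Inst. Math. Sci. 5 (1969).

\bibitem{IKK} K. Ishige, S. Katayama and T. Kawakami, \emph{Fundamental solution and diffusion limits for the heat equation in a half-space with a diffusive dynamical boundary condition}, arXiv:2604.00497.

\bibitem{KM} A. Khoutaibi and L. Maniar, \emph{Null controllability for a heat equation with dynamic boundary conditions and drift terms}, Evol. Equ. Control Theory 9 (2020).

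\bibitem{Koe} A. Koenig, \emph{Non-null-controllability of the Grushin operator in 2D}, C. R. Math. Acad. Sci. Paris 355 (2017).

\bibitem{Lew} H. Lewy, \emph{On the reflection laws of second order differential equations in two independent variables}, Bull. Amer. Math. Soc. 65 (1959).

\bibitem{Lin} E. Lindel\"of, \emph{Le calcul des r\'esidus et ses applications \`a la th\'eorie des fonctions}, Gauthier-Villars, 1905.

\bibitem{MMS} L. Maniar, M. Meyries and R. Schnaubelt, \emph{Null controllability for parabolic equations with dynamic boundary conditions}, Evol. Equ. Control Theory 6 (2017); arXiv:1311.0761.

\bibitem{PST} I. Polterovich, D. A. Sher and J. A. Toth, \emph{Nodal length of Steklov eigenfunctions on real-analytic Riemannian surfaces}, J. Reine Angew. Math. 754 (2019).

\bibitem{TW} M. Tucsnak and G. Weiss, \emph{Observation and Control for Operator Semigroups}, Birkh\"auser, 2009.

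\bibitem{Vek} I. N. Vekua, \emph{New Methods for Solving Elliptic Equations}, North-Holland, 1967.

\bibitem{WWZZ} G. Wang, M. Wang, C. Zhang and Y. Zhang, \emph{Observable set, observability, interpolation inequality and spectral inequality for the heat equation in $\R^n$}, J. Math. Pures Appl. 126 (2019).

\end{thebibliography}

\end{document}
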